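\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Theory of the Logarithmic Velocity Profile in Quantum Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We derive the logarithmic mean velocity profile of a superfluid driven along a wall by a laminar normal flow. This profile has been known from simulations, with a fitted slope. We find that the slope is $\kappa J/\alpha S$, where $\kappa$ is the circulation quantum, $J$ the flux of vortices across the channel, $\alpha$ the mutual friction coefficient, and $S$ the wall shear rate of the normal fluid. For any statistically steady three-dimensional tangle of vortex filaments we obtain sharp inequalities, without closure, that fix the mean shear up to a factor of the polarization and an explicit error term. A one-sided form of Schwarz's curvature relation then forces the polarization to unity near the wall and gives the exact slope. When vortices are supplied from the channel core, we prove the law with no statistical assumption in two settings: straight vortices with full Biot--Savart interaction, and coupled coarse-grained two-fluid flow in a duct of any smooth cross-section. We close with the questions that remain open.
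\end{abstract}

\section{Introduction}

Quantum turbulence (QT) in superfluid $^4$He is a disordered motion of quantized vortices. Near a wall it has a statistical law that resembles the classical law of the wall. Using the vortex filament (VF) model with a Poiseuille normal flow between two plates, Yui, Fujimoto and Tsubota \cite{YFT} found that the mean superfluid velocity follows
\begin{equation}
u(y)=\frac{v_{\rm q}^*}{\kappa_{\rm q}}\Big[\ln\frac{y}{D}+{\rm const}\Big]. \label{fit}
\end{equation}
Here $y$ is the distance from the wall and $D$ is the half-width of the channel. The law held over at most a factor of three in $y$, and its slope was fitted. In their review \cite{TFY} these authors list several open problems: to construct a theory of Eq.~(\ref{fit}), to identify the velocity $v_{\rm q}^*$ and the Karman constant $\kappa_{\rm q}$, and to decide what happens in ducts and in other flows.

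This article gives such a theory. The slope is
\begin{equation}
\frac{v_{\rm q}^*}{\kappa_{\rm q}}=A\equiv\frac{\kappa J}{\alpha S}. \label{slope}
\end{equation}
The mechanism is simple for straight, parallel vortices that do not interact. Mutual friction moves them toward the wall at the speed $\alpha Sy$. A constant flux $J$ then requires the vortex line density (VLD) $L=J/\alpha Sy$, and $du/dy=\kappa L$ gives Eq.~(\ref{slope}). In a tangle, however, the lines reconnect and point in many directions, and their self-induced velocity can be as large as the normal velocity. Our task is to control these effects.

The article is organized as follows. Section 2 recalls earlier work and derives two exact balance laws. Section 3 treats a general three-dimensional (3D) tangle. Its main result, Eq.~(\ref{main}), needs no closure, and one further inequality, assumed for the curvature, gives Eq.~(\ref{slope}). Section 4 proves the law without that assumption for interacting straight vortices and for coupled flow in a duct. Section 5 discusses other flows and observable quantities, and Sec.~6 lists open problems.

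\section{Background and formulation}

This section fixes the model and the meaning of a statistically steady state.

\subsection{Background and history}

That a steady drop of chemical potential requires a constant flux of vortices across a channel is the Josephson--Anderson relation \cite{Anderson,Huggins}. It also holds in classical channel flow \cite{Eyink}. Geurst \cite{Geurst} found laminar solutions of the Hall--Vinen--Bekharevich--Khalatnikov (HVBK) equations in a circular pipe, with vortices crossing the flow. Galantucci {\it et al.} \cite{Galantucci} compared their planar analogue with simulations of point vortices and fitted power laws to the profiles.

For 3D tangles, the balance of line length goes back to Vinen \cite{Vinen} and Schwarz \cite{Schwarz}. Simulations show that vortices accumulate near the walls \cite{Baggaley}, which Ref.~\cite{TFY} calls the inverse distribution. Khomenko {\it et al.} modeled channel flow by closures for the Reynolds stress \cite{Khomenko16} and for the VLD, with a flux of line length proportional to the counterflow velocity times the mean shear \cite{Khomenko18}. Other closures for this flux were discussed by Nemirovskii \cite{Nemirovskii}. Coupled simulations found the mutual friction nearly uniform except close to the wall \cite{Khomenko17}. To our knowledge, none of these works derives Eq.~(\ref{fit}).

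Recently Hulse {\it et al.} \cite{Hulse} measured a logarithmic profile of the {\it normal} fluid in pipe flow at Reynolds numbers near $10^6$. Both fluids are turbulent there, and we do not treat that regime.

\subsection{Motion of vortex filaments in a channel}

The walls are at $y=0$ and $2D$, and the system is periodic in $x$ and $z$. The normal velocity is ${\bm v}_{\rm n}=V(y){\bm e}_x$. The profile $V$ is smooth, symmetric about $y=D$ and positive inside the channel, with $V=Sy[1+O(y/D)]$ and $S>0$. Primes denote $d/dy$ on functions of $y$, and the derivative with respect to arc length $\xi$ on a filament ${\bm s}(\xi,t)$.

The filaments obey \cite{Schwarz}
\begin{equation}
\dot{\bm s}={\bm v}_{\rm s}+\alpha{\bm s}'\times({\bm v}_{\rm n}-{\bm v}_{\rm s})-\alpha'{\bm s}'\times[{\bm s}'\times({\bm v}_{\rm n}-{\bm v}_{\rm s})]. \label{schwarz}
\end{equation}
We take $0<\alpha\le2$ and $|\alpha'|\le2$. On the filaments we write
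\begin{equation}
{\bm v}_{\rm s}=\beta{\bm b}+U(y){\bm e}_x+{\bm w},\qquad {\bm b}={\bm s}'\times{\bm s}'',
\end{equation}
where $\beta>0$ is the constant local-induction coefficient. The reference profile $U$ is any smooth function with $W\equiv V-U>0$ in the layer considered. The remainder ${\bm w}$ contains the nonlocal Biot--Savart, boundary-induced and applied velocities, minus $U{\bm e}_x$. In the localized-induction approximation (LIA), we take $U$ to be the applied superflow and have ${\bm w}={\bm 0}$.

Let $\Pi$ be the projection normal to ${\bm s}'$, and put
\[
a=1-\alpha',\qquad m=\sqrt{a^2+\alpha^2},\qquad M{\bm q}=a\Pi{\bm q}-\alpha{\bm s}'\times{\bm q},
\]
so that $|M{\bm q}|\le m|{\bm q}|$. Dropping the tangential velocity, which does not move the curve, Eq.~(\ref{schwarz}) becomes
\begin{equation}
\dot{\bm s}=Q\,\Pi{\bm e}_x+\alpha W{\bm s}'\times{\bm e}_x+M(\beta{\bm b}+{\bm w}), \label{motion}
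\end{equation}
with $Q=U+\alpha'W$. Note that $M{\bm b}=a{\bm b}+\alpha{\bm s}''$.

\subsection{Balance of vorticity and of line length}

Let $\langle f\rangle$ be the long-time average of $\int f\,d\xi$ per unit wall area. The VLD $L(y)$ and the mean superfluid velocity $u(y)$ satisfy
\begin{equation}
\int\psi L\,dy=\langle\psi\rangle,\qquad \int\psi u'\,dy=-\kappa\langle\psi s_z'\rangle \label{defs}
\end{equation}
for every test function $\psi(y)$. We call a tangle statistically steady in a layer when three conditions hold there.
\begin{enumerate}
\item[(1)] The filaments have no ends in the layer. Between reconnections they are smooth and obey Eq.~(\ref{schwarz}).
\item[(2)] Reconnections occur where lines touch. They do not change the vorticity distribution and do not create length.
\item[(3)] The length in the layer is $o(t)$, and the averages below exist, with those of $1$, $|{\bm s}''|^2$ and $|{\bm w}|^2$ locally finite.
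\end{enumerate}
Nothing is assumed outside the layer, so the tangle may be self-sustained. All test functions are smooth and supported inside the layer.

For a test function $\Psi(y)$, integration by parts along the lines gives
\[
\frac{d}{dt}\int\Psi s_z'\,d\xi=\int\Psi'\,(\dot{\bm s}\times{\bm s}')_x\,d\xi .
\]
The left side averages to zero. Hence $\langle\psi(\dot{\bm s}\times{\bm s}')_x\rangle=J\int\psi\,dy$ with a constant $J$, which is the Josephson--Anderson flux. We consider $J>0$, the case in which the normal fluid drags the superfluid. Inserting Eq.~(\ref{motion}), we obtain
\begin{equation}
J\!\int\!\psi\,dy=\big\langle\psi\{\alpha W(1-s_x'^2)-\alpha\beta b_x+a\beta s_x''+(M{\bm w}\times{\bm s}')_x\}\big\rangle. \label{flux}
\end{equation}

For $\varphi(y)\ge0$, the weighted length changes between reconnections by
\[
\frac{d}{dt}\int\varphi\,d\xi=\int(\varphi'\dot s_y-\varphi\,\dot{\bm s}\cdot{\bm s}'')\,d\xi .
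\]
By (2) and (3), the right side has a nonnegative average. We insert Eq.~(\ref{motion}) and combine the two terms containing $Q$ by the identity
\begin{equation}
\langle f{\bm s}''\rangle=-\langle f's_y'{\bm s}'\rangle, \label{parts}
\end{equation}
which holds for any test function $f(y)$. The result is
\begin{equation}
\begin{split}
\alpha\beta\langle\varphi|{\bm s}''|^2\rangle\le{}&\alpha\langle\varphi Wb_x\rangle+\big\langle\varphi\,(Q's_x's_y'-M{\bm w}\cdot{\bm s}'')\big\rangle\\
&+\big\langle\varphi'\{\alpha Ws_z'+(M(\beta{\bm b}+{\bm w}))_y\}\big\rangle .
\end{split}\label{length}
\end{equation}

\section{Logarithmic velocity profile of a 3D vortex tangle}

In this section we combine Eqs.~(\ref{flux}) and (\ref{length}). The letter $C$ denotes absolute constants.

\subsection{Bounds on the vortex flux}

Fix a test function $\psi\ge0$ and define the normalized average $[f]=\langle\psi Wf\rangle/\langle\psi W\rangle$. The vector ${\bm k}=\beta{\bm s}''/W$ compares the self-induced velocity with the counterflow velocity. We introduce
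\begin{equation}
p=-[s_z'],\quad I=[1-s_x'^2],\quad K^2=[|{\bm k}|^2],\quad \hat J=\frac{J\int\psi\,dy}{\alpha\langle\psi W\rangle}.
\end{equation}
Here $p$ is the polarization, and $p^2\le I\le1$. Inhomogeneity and nonlocal induction are measured by
\begin{equation}
\delta=[\varepsilon^2]^{1/2},\qquad \varepsilon=\frac{1}{\alpha W}\Big(|{\bm w}|+\beta\frac{|\psi'|}{\psi}+\beta\frac{|V'|+|U'|}{W}\Big). \label{delta}
\end{equation}
We suppose $\delta\le1$. The curvature does not enter $\delta$, and we do not assume that it is small.

First, we divide Eq.~(\ref{flux}) by $\alpha\langle\psi W\rangle$. Since $|{\bm w}|\le\alpha W\varepsilon$ and $\beta|\psi'|\le\alpha\psi W\varepsilon$, its last two terms are $O(\delta)$, where Eq.~(\ref{parts}) is used for $s_x''$. Thus
\begin{equation}
|\hat J-I+Z|\le C\delta,\qquad Z\equiv[s_y'k_z-s_z'k_y]. \label{s1}
\end{equation}

Next, we choose $\varphi=\beta\psi/W$ in Eq.~(\ref{length}). Then $|\varphi'|\le\alpha\psi\varepsilon$ and $\varphi|Q'|\le C\alpha\psi W\varepsilon$. Division by $\alpha\langle\psi W\rangle$ gives
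\[
K^2\le Z+C[\varepsilon+\varepsilon|{\bm k}|+\varepsilon^2]\le Z+C\delta(1+K).
\]
Because $Z\le K$ and $\delta\le1$, this implies $K\le C$, and so
\begin{equation}
K^2\le Z+C\delta. \label{s2}
\end{equation}

Third, we show that only the unpolarized part of the tangle contributes to $Z$. Equation (\ref{parts}) gives $|[k_y]|\le C\delta$, so we may replace $s_z'$ in $Z$ by $s_z'+p$ at the cost of $C\delta$. Since $[s_y'^2+(s_z'+p)^2]=I-p^2$, we find
\[
Z\le[s_y'k_z-(s_z'+p)k_y]+C\delta\le\tfrac12(I-p^2)+\tfrac12K^2+C\delta .
\]
Together with Eq.~(\ref{s2}), this yields $Z\le I-p^2+C\delta$.

Inserting the two bounds on $Z$ into Eq.~(\ref{s1}), we arrive at our main inequality. {\it Every statistically steady tangle with $\delta\le1$ satisfies}
\begin{equation}
p^2-C\delta\ \le\ \hat J\ \le\ I-K^2+C\delta . \label{main}
\end{equation}
When $\delta$ is negligible, this implies $\alpha WLp^2\le J\le\alpha WL$ in the local average.

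Both of these bounds are attained for every $0<p\le1$ in the LIA, by straight lines supplied at the faces of the layer. Lines with ${\bm s}'=(\sqrt{1-p^2},0,-p)$ have $\hat J=p^2$. A mixture of non-colliding lines along $\pm{\bm e}_z$ has $\hat J=1$.

\subsection{Inverse distribution and mean shear}

We now take $U=0$ and $\psi=\chi^2/V$, where $\chi$ is a fixed smooth bump rescaled to the interval $[y,2y]$, with $y\le D/2$. If $L$ varies by a bounded factor on this interval, then
\begin{equation}
\delta=O\Big(\frac{\beta}{\alpha Sy^2}+\frac{w_{\rm rms}}{\alpha Sy}\Big),\qquad w_{\rm rms}=[|{\bm w}|^2]^{1/2}, \label{delta2}
\end{equation}
with a constant that depends on that factor, on the bump and on the shape of $V$.

The upper bound in Eq.~(\ref{main}) gives
\begin{equation}
\int\chi^2L\,dy\ \ge\ \frac{1}{1+C\delta}\int\chi^2\frac{J}{\alpha V}\,dy . \label{inverse}
\end{equation}
Wherever $\delta$ is small, the VLD near the wall is therefore at least about $J/\alpha Sy$. The inverse distribution follows from the balance laws alone, whatever the polarization. In particular, Vinen's relation $L=\gamma^2V^2$ cannot hold locally there once $\alpha\gamma^2V^3\ll J$.

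The usual test of the log-law is the constancy of $\Gamma=yu'$. Its local average
\[
\overline\Gamma(y)=\int\chi^2u'\,dy\Big/\int\chi^2\,\frac{dy}{y}
\]
is the derivative with respect to $\ln y$ of the profile $u$ smoothed with the same weight. Equation (\ref{defs}) gives $\overline\Gamma=A\,(p/\hat J)\{1+O(y/D)\}$. Thus, for $p>0$ and $p^2>C\delta$,
\begin{equation}
\frac{p}{1+C\delta}\ \le\ \frac{\overline\Gamma}{A}\,\{1+O(y/D)\}\ \le\ \frac{p}{p^2-C\delta}. \label{twosided}
\end{equation}
Up to the stated errors, the logarithmic slope lies between $pA$ and $A/p$. No closure has been used.

\subsection{Polarization and the Karman constant}

It remains to explain why the layer is polarized. Where $u'\ge0$, the unpolarized part of the VLD is $L_{\rm r}=L-u'/\kappa\ge0$. For an unpolarized homogeneous tangle, Schwarz's relation states that the mean square curvature is $c_2^2L$ with a constant $c_2$; it is the origin of Vinen's decay term \cite{Schwarz,Vinen}. In this subsection only, we assume a one-sided version for the unpolarized part:
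\begin{equation}
\langle f|{\bm s}''|^2\rangle\ \ge\ c_2^2\int fL_{\rm r}^2\,dy\qquad\text{for all test functions }f\ge0. \label{hyp}
\end{equation}
Any value $c_2>0$ will do, and the slope will not depend on it. Define
\[
W_{\rm c}=\Big(\frac{c_2^2\beta^2J}{\alpha}\Big)^{1/3},\qquad \theta=\frac{\int\psi W^3dy}{W_{\rm c}^3\int\psi\,dy}.
\]
The velocity $W_{\rm c}$ is the scale of counterflow at which a homogeneous tangle would carry the flux $J$.

By Eq.~(\ref{defs}), $(1-p)\langle\psi W\rangle=\int\psi WL_{\rm r}\,dy$. The Cauchy--Schwarz inequality and Eq.~(\ref{hyp}) give
\[
(1-p)^2\langle\psi W\rangle^2\le\int\psi W^3dy\int\frac{\psi L_{\rm r}^2}{W}dy\le\frac{K^2\langle\psi W\rangle}{c_2^2\beta^2}\int\psi W^3dy ,
\]
that is, $(1-p)^2\le\theta\hat JK^2$. On the other hand, Eq.~(\ref{main}) gives $\hat J\le C$ and $K^2\le2(1-p)+C\delta$. Hence $(1-p)^2\le C\theta(1-p+\delta)$. Solving this inequality and using Eq.~(\ref{main}) again, we obtain
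\begin{equation}
1-p\le C(\theta+\delta),\qquad |\hat J-1|\le C(\theta+\delta).
\end{equation}
Physically, the flux makes the layer dense, and the slow normal flow near the wall cannot sustain the curvature of a dense random tangle.

With the weight of Sec.~3.2, we conclude that {\it a statistically steady tangle obeying Eq.~(\ref{hyp}) satisfies}
\begin{equation}
\overline\Gamma=\frac{\kappa J}{\alpha S}\Big\{1+O\Big(\frac{\beta}{\alpha Sy^2}+\frac{w_{\rm rms}}{\alpha Sy}+\frac{S^3y^3}{W_{\rm c}^3}+\frac yD\Big)\Big\} \label{loglaw}
\end{equation}
{\it wherever the error term is small.} For pure normal flow in the LIA, $w_{\rm rms}=0$, and the logarithmic range is
\[
(\beta/\alpha S)^{1/2}\ll y\ll\min(D,\,W_{\rm c}/S).
\]
The profile determines only the ratio $v_{\rm q}^*/\kappa_{\rm q}$. The natural velocity scale is $v_{\rm q}^*=\kappa J/S$, and with this choice the Karman constant is $\kappa_{\rm q}=\alpha$.

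\section{Logarithmic velocity profile with a vortex source in the core}

Equation (\ref{loglaw}) assumes Eq.~(\ref{hyp}) and leaves the nonlocal velocity in the error term. In this section we replace the turbulent core by a source of vortices. The polarization and the effect of the nonlocal velocity can then be obtained from the equations of motion.

\subsection{Interacting straight vortices between two parallel plates}

We use a two-dimensional model of the type studied in Ref.~\cite{Galantucci}. The vortices are parallel to the $z$-axis and obey Eq.~(\ref{schwarz}), with period $\ell$ in $x$. The velocity ${\bm v}_{\rm s}$ is induced by all other vortices and all images, with zero net superflow.

The channel is initially empty. Fix $0<h_1\le h_2<D$. Vortices are inserted in pairs: a negative one at a distance in $[h_1,h_2]$ from the lower wall, and a positive one at a distance in $[h_1,h_2]$ from the upper wall. The times and the unoccupied positions of insertion are arbitrary. We require only that at most $n\ge1$ pairs enter in any time interval of length $1/S$, and that the mean rate be $J\ell>0$. Put
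\[
\Lambda=\ln\frac{SD^2}{\kappa},\qquad y_*=\Big(\frac{n\kappa\Lambda^3}{S}\Big)^{1/2},
\]
and suppose $\Lambda\ge1$. A vortex is removed at a distance $a_0$ from a wall, where $0<a_0\le y_*/2$.

There are positive constants $c_0$ and $C$, depending only on $\alpha$, $\alpha'$, $\ell/D$, $h_1/D$, $h_2/D$ and the shape of $V$, with the following property (see Appendix A). {\it If $y_*\le c_0D$, then every limit of long-time averages of the superfluid velocity satisfies}
\begin{equation}
\Big|u(y_2)-u(y_1)-\frac{\kappa J}{\alpha}\int_{y_1}^{y_2}\frac{dy}{V(y)}\Big|\le CA\,\frac{y_*}{y_1} \label{pv}
\end{equation}
{\it for all $y_*\le y_1<y_2\le h_1/2$.} In particular,
\[
u(y_2)-u(y_1)=A\Big\{\ln\frac{y_2}{y_1}+O\Big(\frac{y_*}{y_1}+\frac{y_2}{D}\Big)\Big\}.
\]
The logarithmic range becomes arbitrarily wide as $SD^2/\kappa$ grows at fixed $n$. The vortices may cluster and move chaotically, and no mean-field approximation is made.

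For $n=1$ the lower end of the range is optimal up to the factor $\Lambda^{3/2}$. Indeed, a lone vortex near the wall has $\dot y\simeq-\alpha(Sy+\kappa/4\pi y)$ because of its image. Rare insertions thus give $\Gamma\simeq Ay^2/(y^2+\kappa/4\pi S)$.

\subsection{Two-fluid coupled flow in a duct}

Next we let the normal fluid respond, in a duct with an arbitrary smooth, bounded and connected cross-section $\Omega$. We use the HVBK equations with constant coefficients, without $\alpha'$ and vortex tension. We seek steady flows ${\bm v}_{\rm s}=u({\bm r}){\bm e}_x$ and ${\bm v}_{\rm n}=V({\bm r}){\bm e}_x$, with ${\bm r}\in\Omega$. The vortex lines are the level curves of $u$. The advection terms vanish, and the friction on the superfluid is $\rho_{\rm s}\alpha(V-u)|\nabla u|\,{\bm e}_x$.

Vortex rings are created on the boundary of a smooth closed region $\Sigma\subset\Omega$, at the rate $J$ per unit length of the duct. Their creation transfers the momentum $\rho_{\rm s}\kappa J$ per unit volume and time from the normal fluid to the superfluid in $\Sigma$. The superfluid is in balance with a uniform gradient $\kappa J$ of chemical potential if
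\begin{equation}
(V-u)|\nabla u|=g\equiv\kappa J/\alpha\ \ \text{in }\Omega\setminus\Sigma,\qquad u={\rm const}\ \ \text{in }\Sigma. \label{eik}
\end{equation}
The force between the fluids is then uniform. The sum of the two momentum equations is $\eta_{\rm n}\nabla^2V=\partial_xP$, with pressure $P$ and viscosity $\eta_{\rm n}$, so $V>0$ is exactly the Poiseuille profile of the duct. In a circular pipe with a central source, Eq.~(\ref{eik}) is an ordinary differential equation and describes a flow of Geurst's type \cite{Geurst}.

We measure lengths by the diameter of $\Omega$ and velocities by $\max V$. Near the wall, let $y$ be the distance from it and $\sigma$ the arc length of the nearest wall point. The wall shear rate $S(\sigma)$ is positive by Hopf's lemma, and we put $A(\sigma)=g/S(\sigma)$.

There is a constant $c_0>0$ with the following property (see Appendix B). {\it For $0<g\le c_0$ and every prescribed mean superflow $\overline u\in[-c_0,0]$, Eq.~(\ref{eik}) has a Lipschitz solution whose rings move outward and are absorbed at the wall. The slip length $y_0(\sigma)=-u(\sigma,0)/S(\sigma)$ is positive, and for $y\le c_0$,}
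\begin{align}
u(\sigma,y)-u(\sigma,0)&=A(\sigma)\Big\{\ln\Big(1+\frac y{y_0}\Big)+O\Big(\frac1{|\ln g|}+y|\ln y|\Big)\Big\},\label{d1}\\
y\,\partial_yu&=A(\sigma)\Big\{1+O\Big(\frac{y_0}{y}+y|\ln y|\Big)\Big\},\label{d2}\\
S(\sigma)\,y_0&=|\overline u|+A(\sigma)\Big\{\ln\frac1{y_0}+O(1)\Big\}.\label{d3}
\end{align}
Equations (\ref{eik}) and (\ref{d2}) hold almost everywhere, and all constants depend only on $\Omega$ and $\Sigma$.

Equation (\ref{d1}) is a law of the wall that is valid down to $y=0$, and Eq.~(\ref{d3}) plays the role of the classical friction law. Thus $\kappa_{\rm q}=\alpha$ in every smooth duct, while $v_{\rm q}^*$ varies around the perimeter as $1/S(\sigma)$.

\section{Other flows and observable quantities}

\subsection{Dependence on the type of flow}

The logarithm comes from a constant flux of vorticity and from the linear vanishing of $V$. It does not need the constant momentum flux suggested by the classical analogy \cite{YFT,TFY}; in our derivations the Reynolds stress either vanishes or is part of the error.

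This determines which flows show the law. By Eq.~(\ref{d3}), pure normal flow has $y_0$ of order $g|\ln g|$. Thermal counterflow has $|\overline u|=(\rho_{\rm n}/\rho_{\rm s})\overline V$, so a wide logarithmic range also requires $\rho_{\rm n}\ll\rho_{\rm s}$. In pure superflow $V=0$, and the mechanism is absent. For a tail-flattened normal flow, Eq.~(\ref{pv}) shows that $u$ is linear in $y$ where $V$ is flat.

\subsection{Relation to experiments and simulations}

The Josephson--Anderson relation gives $\kappa J=\partial_xP/\rho-s_{\rm m}\partial_xT$, where $\rho$ is the total density and $s_{\rm m}$ the entropy per unit mass. Between smooth plates, the total momentum balance gives $\eta_{\rm n}S=-D\,\partial_xP$. Therefore
\begin{equation}
A=\frac{\eta_{\rm n}}{\alpha\rho D}\Big(\frac{\rho s_{\rm m}\Delta T}{\Delta P}-1\Big),
\end{equation}
where $\Delta T$ and $\Delta P$ are the drops of temperature and pressure along the channel. The slope can thus be predicted without a fitted parameter.

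Finally, we compare orders of magnitude with the published run at $1.9$~K \cite{YFT,TFY}, where $\alpha=0.21$, $D=0.05$~cm and $S=54$~s$^{-1}$. With $\beta\simeq10^{-3}$~cm$^2$/s, the inner length $(\beta/\alpha S)^{1/2}$ is about $0.2D$. This is consistent with the narrow observed range $0.31<y/D<0.57$. That run lies at the edge of the asymptotic regime and does not test the constant in Eq.~(\ref{slope}).

\section{Open problems}

\subsubsection*{Self-sustained tangles}
For a self-sustained 3D tangle we have not proved that a steady state exists, that Eq.~(\ref{hyp}) holds, or that $w_{\rm rms}\ll\alpha Sy$ under the full Biot--Savart law. The last two statements can be checked directly in a simulation. Equation (\ref{hyp}) may fail if the vortices form large coherent bundles, whereas Eq.~(\ref{main}) does not depend on it.

\subsubsection*{Value of the flux}
The flux $J$ is an input of the theory, as the wall stress is in the classical log-law. To calculate it from the normal velocity requires a theory of vortex production in the core.

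\subsubsection*{Rough walls and turbulent normal flow}
Section 3 uses no boundary condition for the vortices, but pinning may change $J$ and the polarization. A turbulent normal fluid adds velocity fluctuations that we have not estimated.

\section*{Appendix A: Derivation of Eq.~(\ref{pv})}

We set $D=S=1$. The positive constants $c$ and $C$ depend only on the quantities listed in Sec.~4.1, and $c_0$ is chosen last. Since $\kappa\le y_*^2\le c_0^2$, we may take $\Lambda$ as large as needed.

Let $y_j$ be the distance of vortex $j$ from its own wall, which is the lower wall for negative vortices. We call the state separated if every $y_j<h\equiv(1+h_2)/2$. We argue up to the first failure of separation and show that it never occurs. In a separated state, vortices cannot collide. Indeed, such a collision would make the point-vortex energy diverge to $+\infty$, while friction changes that energy at a rate at most $\kappa\sum_j(C|{\bm v}_{{\rm s},j}|-\alpha|{\bm v}_{{\rm s},j}|^2)$, which is bounded above. By reflection symmetry it suffices to calculate for the negative vortices.

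\medskip\noindent{\it Pair formula.}
The Green function of the channel differs from that of the periodic half-plane by a function that is smooth for heights below $h$ and vanishes when the source is on the wall. Likewise, a positive vortex $k$ induces a velocity $O(\kappa y_k)$ below $h$. Hence the velocity of a negative vortex is that induced by the negative vortices in the half-plane, plus $O(\kappa\sum_{\rm all}y_k)$.

For $q\in\mathbb Z$ put
\[
X=x_j-x_k+q\ell,\quad Y=y_j-y_k,\quad r^2=X^2+Y^2,\quad R^2=r^2+4y_jy_k .
\]
The $q$th copy of vortex $k$ and its image induce at vortex $j$ the velocity
\[
\frac{\kappa}{2\pi}\Big(\frac Y{r^2}-\frac{y_j+y_k}{R^2},\ \frac X{R^2}-\frac X{r^2}\Big),
\]
where the terms with $r$ are omitted for the vortex itself. Equation (\ref{schwarz}) reads $\dot y_j=-\alpha V(y_j)+\alpha v_x+av_y$. We multiply it by $\psi_j=\psi(y_j)\ge0$ and symmetrize in $j$ and $k$, as is standard for point vortices \cite{Schochet}. Summing over negative vortices, we obtain
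\begin{equation}
\sum_j\psi_j\{\dot y_j+\alpha V(y_j)\}=\frac\kappa{2\pi}\sum_{j,k,q}\frac{B}{R^2}+O\Big(\kappa\sum_j\psi_j\sum_{\rm all}y_k\Big), \label{pair}
\end{equation}
\[
B=-\alpha(\psi_jy_k+\psi_ky_j)+2y_jy_k(\psi_j-\psi_k)\frac{\alpha Y-aX}{r^2}.
\]
The second term of $B$ is zero if $Y=0$. Otherwise its modulus is at most $2my_jy_k|\psi_j-\psi_k|/|Y|$. We also have $\sum_qR^{-2}\le C(y_j+y_k)^{-2}$.

\medskip\noindent{\it Number of vortices.}
Let $\lambda=C_2\Lambda\sqrt{n\kappa}$, with $C_2\ge1$ fixed below. For large $\Lambda$ we have $\sqrt\kappa\le\lambda\le y_*$. Define
\[
\nu_j=\frac{y_j}{y_j+\lambda},\qquad N=\sum_{\rm all}\nu_j,\qquad \Phi=\sum_{\rm all}\ln\Big(1+\frac{y_j}\lambda\Big).
\]
Then $\sum_{\rm all}y_k\le2N$. The inequalities $\nu_j\le\ln(1+y_j/\lambda)\le\nu_j\{1+\ln(1+1/\lambda)\}$ give $N\le\Phi\le\Lambda N$.

We take $\psi=1/(y+\lambda)$ in Eq.~(\ref{pair}). Since $\psi$ decreases, $\psi_jy_k+\psi_ky_j\ge\nu_j+\nu_k$. The second term of $B$ is at most $2m\nu_j\nu_k$. Call a vortex near if $\nu_j\le\alpha/4m$, and let $N_0$ be the number of near negative vortices. If $j$ or $k$ is near, then
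\[
B\le-\tfrac12\alpha(\psi_jy_k+\psi_ky_j)\le0 .
\]
If both are near, then $B\le-\alpha(y_j+y_k)/4\lambda$. By Poisson summation,
\[
\sum_{j,k\ {\rm near}}\sum_q\frac{y_j+y_k}{R^2}=\frac\pi\ell\sum_{\omega\in2\pi\mathbb Z/\ell}\Big|\sum_{j\ {\rm near}}e^{i\omega x_j-|\omega|y_j}\Big|^2\ge\frac{\pi N_0^2}{\ell}.
\]
The near pairs therefore contribute at most $-c\kappa N_0^2/\lambda$.

At most $CN$ vortices are not near, and they have $y_j\ge c\lambda$. Their pairs contribute at most $C\kappa N^2/\lambda^2$. The last term of Eq.~(\ref{pair}) is at most $C\kappa N(N_0+N)/\lambda$, and Young's inequality absorbs it in the two preceding terms. Using $V\ge cy$ below $h$ and adding the two walls, we find
\[
\dot\Phi\le-2c_1N+C\kappa N^2/\lambda^2
\]
between insertions and removals. Consequently,
\begin{equation}
\dot\Phi\le-c_1N\le-c_1\Phi/\Lambda\qquad\text{while }N\le c_3\lambda^2/\kappa, \label{decay}
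\end{equation}
where $c_1$ and $c_3$ do not depend on $C_2$.

An insertion raises $\Phi$ by at most $2\Lambda$, and a removal lowers it. As long as Eq.~(\ref{decay}) applies, a geometric sum gives $\Phi\le C_1n\Lambda^2$, also immediately after an insertion. We fix $C_2$ so that $c_3C_2^2\ge2C_1$. Then the condition in Eq.~(\ref{decay}) cannot fail, and $N\le C_1n\Lambda^2$ as long as the state is separated.

\medskip\noindent{\it Separation.}
Let $\zeta_j=\max(y_j-h_2,0)$ and $\Psi=\sum_j\zeta_j^\Lambda$, which is unchanged by insertions and removals. We use Eq.~(\ref{pair}) with $\psi_j=\Lambda\zeta_j^{\Lambda-1}$. The first term of $B$ is nonpositive, and
\[
|\psi_j-\psi_k|\le\Lambda^2(\zeta_j^{\Lambda-2}+\zeta_k^{\Lambda-2})\,|Y| .
\]
Only pairs with $y_j+y_k>h_2$ contribute. Since $\kappa N\Lambda\le C_1y_*^2$, we obtain
\[
\dot\Psi\le c\Lambda\sum_j\zeta_j^{\Lambda-2}(\zeta_*-2\zeta_j),\qquad \zeta_*=Cy_*^2 .
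\]
Now $\zeta_j^{\Lambda-2}\zeta_*\le\zeta_j^{\Lambda-1}+\zeta_*^{\Lambda-1}$, and at most $2N\le1/\kappa=e^\Lambda$ terms are nonzero. Thus $\dot\Psi\le c\Lambda(e^\Lambda\zeta_*^{\Lambda-1}-\Psi)$. As $\Psi$ starts from zero, every $\zeta_j\le e\,\zeta_*^{1-1/\Lambda}\le e\sqrt{\zeta_*}$. This is less than $h-h_2$ for small $c_0$, so separation never fails.

Equation (\ref{decay}) now holds for all times. Its time average, denoted by an overline, gives $\overline N\le C\Lambda J$. Therefore
\begin{equation}
\kappa\overline{N^2}\le C\kappa n\Lambda^3J=CJy_*^2 . \label{N2}
\end{equation}

\medskip\noindent{\it Mean profile.}
Let $0\le\chi\le1$ be supported in $[y_1/2,h_1]$, with Lipschitz constant at most $2/y_*$, and take $\psi=\chi/V$. Then $\psi\le C/y_1$, and the Lipschitz constant of $\psi$ is at most $C/y_*y_1$.

At most $3N$ vortices lie in the support, and only pairs containing one of them contribute to Eq.~(\ref{pair}). If $j$ is in the support, then $y_k/(y_j+y_k)\le2\nu_k$. Hence the right side of Eq.~(\ref{pair}) is at most $C\kappa N^2/y_*y_1$ in modulus.

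The sum $\sum_j\int_0^{y_j}\psi\,dy$ is bounded in time. It increases by $\int\psi\,dy$ at each insertion and is unchanged by removals. The time average of $\sum_j\psi_j\dot y_j$ is therefore $-J\ell\int\psi\,dy$. With Eq.~(\ref{N2}), we obtain
\[
\alpha\,\overline{\sum\nolimits_j\chi(y_j)}=J\ell\int\frac{\chi}{V}\,dy+O\Big(\frac{Jy_*}{y_1}\Big).
\]
We apply this to two functions $\chi$ that bound the indicator of $[y_1,y_2]$ from above and below, with ramps of width $y_*/2$. The ramps change the integral by $O(y_*/y_1)$. Since $u(y_2)-u(y_1)$ is $\kappa/\ell$ times the mean number of vortices between the two heights, Eq.~(\ref{pv}) follows.

\section*{Appendix B: Derivation of Eqs.~(\ref{d1})--(\ref{d3})}

\noindent{\it Construction.}
We use a minimal-time construction \cite{Bardi} in which the speed depends on the elapsed time. Let $d({\bm r})$ be the distance from $\Sigma$ in the metric $|d{\bm r}|/V$. It is $O(1+|\ln y|)$ near the wall, so twice its mean over $\Omega$ is a finite number $t_0$.

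Fix $u_0\in[-c_0,gt_0]$. A path ${\bm r}(t)$ in $\overline\Omega$ that starts in $\Sigma$ is called admissible if
\[
|\dot{\bm r}(t)|\le V({\bm r}(t))-u_0+gt .
\]
Let $\tau({\bm r})$ be the least time in which such a path reaches ${\bm r}$, and put
\[
u=u_0-g\tau,\qquad W=V-u .
\]

Since $V\le Cy$, Gronwall's inequality gives an $h>0$ such that, for small $c_0$, every path from $\Sigma$ with speed at most $V+|u_0|+gt$ stays in $y>2h$ until $t=t_0+1$. We take $h$ so small that $(\sigma,y)$ are smooth coordinates for $y\le2h$. Until that time the allowed speed is at least $V/2$. Afterwards, $gt-u_0\ge c\,g_1$, where $g_1=g+|u_0|$.

Thus every path from $\Sigma$ with speed $V/2$ is admissible, and $\tau\le2d$. Every admissible path can also be prolonged with speed $cg$, so $\tau$ is Lipschitz on $\overline\Omega$. Optimal paths exist by the Arzel\`a--Ascoli theorem. At a point of differentiability outside $\Sigma$, prolonging an optimal path gives $W|\nabla\tau|\le1$, and retracing it gives $W|\nabla\tau|\ge1$. This proves Eq.~(\ref{eik}). Descending along a normal from $y=h$ gives
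\begin{equation}
\tau\le C|\ln(y+g_1)|,\qquad \tau W\le C(y+g_1)\ln^2(y+g_1)\qquad(y\le h). \label{taub}
\end{equation}

Lowering $u_0$ by $\Delta$ lowers $\tau$ by an amount between $0$ and $\Delta/g$, because waiting in $\Sigma$ for a time $\Delta/g$ raises the allowed speed by $\Delta$. Hence $\overline u$ is continuous in $u_0$. Since $u_0-gt_0\le\overline u\le u_0$, every $\overline u\in[-c_0,0]$ is attained, with $u_0=\overline u+O(g)$.

\medskip\noindent{\it Variation along the wall.}
Let $F_\epsilon(\sigma,y)=(\sigma+\epsilon\chi(y),y)$, where the smooth cutoff $\chi$ is $1$ for $y\le h$ and $0$ for $y\ge2h$. This map stretches lengths by at most $e^{C|\epsilon|}$. It changes $V$ by at most the same factor, because $V/y$ is smooth and positive.

If ${\bm r}(t)$ is admissible, so is $F_\epsilon({\bm r}(e^{-2C|\epsilon|}t))$. Indeed, the slowing compensates both factors, the elapsed time only increases, and $gt-u_0>0$ wherever $F_\epsilon$ moves the path. Therefore $\tau\circ F_\epsilon\le e^{2C|\epsilon|}\tau$, and
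\begin{equation}
|\ln\tau(\sigma,y)-\ln\tau(\sigma_1,y)|\le C|\sigma-\sigma_1|\qquad(y\le h). \label{tang}
\end{equation}

\medskip\noindent{\it Variation normal to the wall.}
Retrace an optimal path to $(\sigma,y)$, with $0\le y<h$, for a short time $\epsilon$. We reach a point $(\sigma_1,y_1)$ within the distance $W\epsilon+o(\epsilon)$, at which $\tau$ is lower by at least $\epsilon$. By Eq.~(\ref{tang}),
\begin{equation}
\tau(\sigma,y_1)\le\tau(\sigma,y)-(1-C\tau W)\epsilon+o(\epsilon). \label{back}
\end{equation}
By Eq.~(\ref{taub}), we can fix $h'<h$ so that $C\tau W\le1/2$ for $y\le h'$ and small $c_0$.

Then $\tau(\sigma,\cdot)$ has no local minimum in $[0,h')$, including the endpoint $0$. Its minimum on each interval $[0,y]$ with $y\le h'$ is thus attained only at $y$, so it is strictly decreasing. Hence $y_1>y$ in Eq.~(\ref{back}), and $-W\partial_y\tau\ge1-C\tau W$. Prolongation along the normal gives $-W\partial_y\tau\le1$. For every $\sigma$ and almost every $y\le h'$, we have obtained
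\begin{equation}
\frac g{2W}\le\frac gW-Cg\tau\le\partial_yu\le\frac gW . \label{ode}
\end{equation}

\medskip\noindent{\it Law of the wall.}
We first show that $W\ge cg|\ln g|$ for $y\le h'$. This is clear where $W\ge\sqrt g$. Where $W<\sqrt g$, we have $y\le C\sqrt g$ because $W\ge V$. Equation (\ref{ode}) gives $\partial_yW\le C$, so that
\[
\tau(\sigma,y)\ge\frac12\int_y^{h'}\frac{d\tilde y}{W(\sigma,y)+C(\tilde y-y)}\ge c|\ln g| .
\]
Then $W\ge g(\tau-t_0)\ge cg|\ln g|$, as claimed. In particular, $y_0\ge cg|\ln g|$ and $0\le\partial_yu\le C/|\ln g|$.

We now write
\[
W=S(y+y_0)+O(y^2)-\{u(\sigma,y)-u(\sigma,0)\}.
\]
For small $h'$ and $c_0$ this gives $W\ge S(y+y_0)/2$. By Eq.~(\ref{ode}), the term in braces then lies between $0$ and $2A\ln(1+y/y_0)$. Substituting this back into Eq.~(\ref{ode}) and using $\tau\le C|\ln y|$, we find
\begin{equation}
\frac{\partial_yu}{A}=\frac1{y+y_0}+O\Big(|\ln y|+\frac{g\ln(1+y/y_0)}{(y+y_0)^2}\Big).
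\end{equation}

The last term has the integral $g/y_0\le C/|\ln g|$ over $0<y<\infty$, which proves Eq.~(\ref{d1}) for $y\le h'$. Multiplying by $y$ and using $g\ln(1+y/y_0)\le Cg|\ln g|\le Cy_0$ proves Eq.~(\ref{d2}). Finally, $u=\overline u+O(g)$ at $y=h'$, so Eq.~(\ref{d1}) at that height gives Eq.~(\ref{d3}).

\end{document}
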